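\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\Euc}{\mathrm{Euc}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\divE}{\operatorname{div}}
\newcommand{\HH}{\mathcal H}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Endpoint $C^0$ rigidity via the Bott--Dirac operator]
{A Short Proof of Gromov's Euclidean Endpoint $C^0$ Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
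We give a short proof that a smooth complete metric $g$ on $\R^3$ with
non-negative scalar curvature and $|g-g_{\Euc}|=o(r^{-1})$ is Euclidean.
The Dirac operator with a linear potential always has a zero mode, whereas two
integrations by parts show that it has none if $g$ is not flat and the potential
is small. The argument applies to $\R^n$ for all $n\ge3$, with the rate
$o(r^{2-n})$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the positive mass theorem of Schoen--Yau \cite{SY} and Witten
\cite{WittenPMT}, an asymptotically flat $3$-manifold with non-negative scalar
curvature and zero mass is Euclidean. The classical hypotheses include decay of
the derivatives of the metric. Lower bounds on scalar curvature, on the other
hand, pass to $C^0$ limits \cite{GromovBilliards,Bamler}. This suggests that
decay of the metric alone should force rigidity, and the following statement was
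proposed in \cite[Section~3.11]{GromovLectures}.

\begin{conjecture}[Gromov]\label{conj:gromov}
Up to isometry, the Euclidean metric is the only smooth complete metric $g$ on
$\R^3$ with $R_g\ge0$ and $|g-g_{\Euc}|=o(r^{-1})$ as $r=|x|\to\infty$.
\end{conjecture}

The conjecture was proved by You--Zhang \cite{YZ} and by Mazurowski--Yao
\cite{MYcontinuous}, and its analogue in dimensions $n\ge4$ by Chu--Lee--Wan
\cite{CLW}. Our purpose is to give a much shorter proof, which treats all
dimensions together.

\begin{theorem}\label{thm:main}
Let $n\ge3$, and let $g$ be a smooth complete metric on $\R^n$ such that
\begin{equation}\label{eq:hyp}
        R_g\ge0,\qquad |g-g_{\Euc}|=o(r^{2-n})\quad\text{as }r\to\infty .
\end{equation}
Then $(\R^n,g)$ is isometric to Euclidean space. In particular,
Conjecture~\ref{conj:gromov} holds.
\end{theorem}

It is well known that $o$ cannot be replaced by $O$ in \eqref{eq:hyp}. For
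example, $u^{4/(n-2)}g_{\Euc}$ with $u=1+(1+r^2)^{(2-n)/2}$ has positive scalar
curvature.

\subsection{Relation with the earlier proofs}

Two methods were available in dimension three. The first studies the level sets
of the Green function through the monotonicity formula and the rigidity theorem
of Agostiniani--Mazzieri--Oronzio \cite{AMO}. Mazurowski--Yao \cite{MYrigidity}
used it for the rate $O(r^{-1-\tau})$, $\tau>0$. The endpoint was reached in
\cite{YZ,MYcontinuous} by expanding the Green function in $W^{1,p}$ on large
annuli and linearizing an averaged form of the monotone quantity. The second
method rests on the rigidity theorem for the isoperimetric mass of
Benatti--Fogagnolo--Mazzieri \cite[Theorem~2.14]{BFM}, and thus on the weak
inverse mean curvature flow. Benatti--Fogagnolo \cite{BF} recover the endpoint
statement in this way, as a case of equality in a Penrose inequality.

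For $n\ge4$, Chu--Lee--Wan \cite{CLW} smooth the metric by the Ricci--DeTurck
flow to gain decay of its derivatives, and then adapt the rigidity argument of
the positive mass theorem. They point out that this breaks down when $n=3$.

The proof below needs no Green function, level sets, flow or notion of mass, and
it does not invoke any positive mass theorem. Apart from basic elliptic theory,
its inputs in dimension three are the textbook facts listed in
Appendix~\ref{app:inputs}. The works above contain more than we reprove here:
\cite{MYcontinuous} allows continuous metrics, and \cite{BF,CLW} allow other
topologies.

\subsection{Relation with other Dirac operator methods}

As in Witten's proof \cite{WittenPMT}, we use the Lichnerowicz formula and the
fact that a parallel spinor forces $\Ric=0$. Witten's harmonic spinor is
asymptotically constant, and its construction uses decay of $\partial g$, at
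least in an integral sense \cite{LL}. We replace it by a zero mode of the
Bott--Dirac operator. On Euclidean space this is the supersymmetric harmonic
oscillator of \cite{WittenMorse}, whose index is well known to be one; see also
\cite{HKT}. Dirac operators with potentials go back to Callias \cite{Callias}.
They have been applied to scalar curvature by Zhang \cite{Zhang} and
Cecchini--Zeidler \cite{CZcomparison}, among others, and to the positive mass
theorem in \cite{CZmass}. Closest to ours is the operator with an $\R^n$-valued
potential used by Wang--Xie--Yu \cite{WXY} for Gromov's cube inequality.

What we add is the observation that, when the slope of the potential tends to
zero, this operator detects exactly the rate $r^{2-n}$ and requires no control of
the derivatives of $g$ at infinity. We do not know of an earlier argument of this
kind.

\subsection{Proof strategy}

Put $h=g-g_{\Euc}$. For $\lambda>0$ we consider $P=D+\lambda\hat c(x)$, where $D$
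is the Dirac operator of $g$ and $\hat c(x)$ is a second Clifford multiplication,
by the position vector. In the Euclidean case the kernel of $P$ is spanned by the
Gaussian $e^{-\lambda r^2/2}$, which is parallel for the connection
$\nabla^\lambda=\nabla+\lambda r\,dr$. We prove three statements.
\begin{enumerate}
\item For every $\lambda>0$, the operator $P$ has a non-zero $L^2$ kernel.
\item If $R_g\ge0$, then
$\int|\nabla^\lambda\psi|^2\le2\int|P\psi|^2
 +C\int|h|(\lambda+\lambda^2r^2)|\psi|^2$.
\item If $\Ric(0)\ne0$ and $\lambda$ is small, then
$\int w_\lambda|\psi|^2\le C\int|\nabla^\lambda\psi|^2$, where the weight
$w_\lambda$ equals $r^{2-2n}+r^{2-n}(\lambda+\lambda^2r^2)$ for $r\ge1$.
\end{enumerate}
If $h=o(r^{2-n})$ and $\lambda$ is small, the last term of (2) is absorbed by the
left side of (3). Then $P$ has no $L^2$ kernel, contrary to (1).

\subsection{Organization}

Section~\ref{sec:setup} defines $P$ and computes its square. Statements (1), (2)
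and (3) are proved in Sections~\ref{sec:zero}, \ref{sec:energy} and
\ref{sec:hardy}, and combined in Section~\ref{sec:proof}.
Appendix~\ref{app:inputs} states the classical results that we quote.

\section{Basic setup and the Bott--Dirac operator}\label{sec:setup}

We write $\delta=g_{\Euc}$ and $h=g-\delta$, and $B_\rho$ is the Euclidean ball
of radius $\rho$ about the origin. In
Sections~\ref{sec:setup}--\ref{sec:hardy}, $g$ is any smooth metric on $\R^n$
satisfying
\begin{equation}\label{eq:K}
        K^{-1}\delta\le g\le K\delta
\end{equation}
for some $K\ge1$. The letter $C$ denotes constants depending only on $n$ and $K$.
The matrices satisfying \eqref{eq:K} form a compact convex set. Hence $|h|\le C$,
and each smooth function of the matrix $(g_{ij})$ used below differs from its
value at the identity by at most $C|h|$. The measures $dv_g$ and $dx$ are
comparable, so they define the same space $L^2$. We write $\norm{\cdot}$ for the
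norm of $L^2(dv_g)$.

Let $\Lambda=\Lambda^{\ev}\oplus\Lambda^{\odd}$ be the exterior algebra of
$\R^n$, regarded as a fixed Euclidean vector space. Let $\varepsilon_i$ be
exterior multiplication by the $i$-th basis vector, $\iota_i$ its adjoint, and
$N=\sum_i\varepsilon_i\iota_i\ge0$ the operator that multiplies a form by its
degree. The operators $c_i=\varepsilon_i-\iota_i$ are skew, the operators
$\hat c_i=\varepsilon_i+\iota_i$ are symmetric, and
\begin{equation}\label{eq:clifford}
\begin{gathered}
        c_ic_j+c_jc_i=-2\delta_{ij},\qquad
        \hat c_i\hat c_j+\hat c_j\hat c_i=2\delta_{ij},\qquad
        c_i\hat c_j+\hat c_jc_i=0,\\
        \sum_ic_i\hat c_i=2N-n .
\end{gathered}
\end{equation}

Let $(b_{ij})$ be the positive symmetric matrix $(g_{ij})^{-1/2}$. Then
$e_i=\sum_jb_{ij}\partial_j$ is a global $g$-orthonormal frame. A \emph{spinor}
is a function $\psi\colon\R^n\to\Lambda$. The spin connection and the Dirac
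operator are
\begin{equation}\label{eq:dirac}
        \nabla_V\psi=V(\psi)+\frac14\sum_{i,j}g(\nabla^g_Ve_i,e_j)\,c_ic_j\psi,
        \qquad
        D=\sum_ic_i\nabla_{e_i},
\end{equation}
where $\nabla^g$ is the Levi-Civita connection. Thus $\Lambda$ serves only as a
Clifford module, and $\nabla$ is not the Levi-Civita connection on forms. The
connection $\nabla$ is metric, and it commutes with each $\hat c_k$ by
\eqref{eq:clifford}. The norm $|\nabla\psi|$ is taken with respect to $g$.

For $\lambda>0$ define
\[
        P=D+\lambda\hat c(x),\qquad \hat c(x)=\sum_jx^j\hat c_j,\qquad
        \nabla^\lambda_V\psi=\nabla_V\psi+\lambda(x\cdot V)\psi ,
\]
where the dot is the Euclidean product. The operator $P$ is elliptic and formally
self-adjoint for $dv_g$, and it exchanges even and odd spinors. A \emph{zero
mode} is a spinor $\psi\in L^2$ with $P\psi=0$. Zero modes are smooth by elliptic
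regularity.

\begin{lemma}\label{lem:square}
Let $T=\sum_{i,j}b_{ij}c_i\hat c_j$. Then $|T-(2N-n)|\le C|h|$, and for
$\psi\in C_c^\infty$,
\begin{align}
        \norm{P\psi}^2
        &=\norm{D\psi}^2
        +\int\bigl(\lambda^2r^2|\psi|^2+\lambda\ip{T\psi}{\psi}\bigr)\,dv_g
        \label{eq:square1}\\
        &=\int\Bigl(|\nabla\psi|^2+\bigl(\tfrac14R_g+\lambda^2r^2\bigr)|\psi|^2
        +\lambda\ip{T\psi}{\psi}\Bigr)\,dv_g .
        \label{eq:square2}
\end{align}
\end{lemma}

\begin{proof}
The bound on $T$ follows from \eqref{eq:clifford} and
$|b_{ij}-\delta_{ij}|\le C|h|$. Since $e_i(x^j)=b_{ij}$, the relations
\eqref{eq:clifford} give $D\hat c(x)+\hat c(x)D=T$ and $\hat c(x)^2=r^2$. Hence
$P^2=D^2+\lambda^2r^2+\lambda T$, which is \eqref{eq:square1}. The Lichnerowicz
formula, Proposition~\ref{prop:spin}(a), gives \eqref{eq:square2}.
\end{proof}

Fix a smooth compactly supported function $\chi\colon\R^n\to[0,1]$ equal to $1$
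on $B_1$, and put $\chi_k(x)=\chi(x/k)$. If $\psi$ is a zero mode, then
$|P(\chi_k\psi)|=|d\chi_k|_g|\psi|$, and so
\begin{equation}\label{eq:cutoff}
        \norm{P(\chi_k\psi)}\to0\qquad\text{as }k\to\infty .
\end{equation}
It will therefore be enough to prove estimates for compactly supported spinors.

\section{Existence of a zero mode}\label{sec:zero}

No assumption on the curvature is made in this section.

\begin{proposition}\label{prop:zero}
For every $\lambda>0$, the operator $P$ has a non-zero zero mode.
\end{proposition}

\begin{proof}
Let $\HH=\{\psi\in H^1(\R^n;\Lambda):r\psi\in L^2\}$, with its natural Hilbert
norm. The space $C_c^\infty$ is dense in $\HH$, and the inclusion
$\HH\subset L^2$ is compact by Rellich's theorem. When $g=\delta$ outside a
compact set, $P$ restricts to a bounded operator
$P^+\colon\HH^{\ev}\to L^2(\R^n;\Lambda^{\odd})$.

\smallskip\noindent
\emph{Step 1: $g=\delta$.} Since $c_i1=\hat c_i1$ for $1\in\Lambda^0$, the spinor
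$e^{-\lambda r^2/2}\,1$ lies in $\ker P^+$. By \eqref{eq:square2} and an
integration by parts,
\[
        \norm{P\psi}^2
        =\int\bigl(|\nabla^\lambda\psi|^2+2\lambda\ip{N\psi}{\psi}\bigr)\,dx
        \ge2\lambda\norm{\psi}^2
        \qquad\text{for odd }\psi\in C_c^\infty .
\]
By \eqref{eq:cutoff}, every odd zero mode vanishes. An odd spinor orthogonal to
the range of $P^+$ is a zero mode, so $P^+$ has dense range.

\smallskip\noindent
\emph{Step 2: $g=\delta$ outside a compact set.} Let $P_t^+$ be the operator of
the metric $(1-t)\delta+tg$, for $0\le t\le1$. Its coefficients are smooth in
$(t,x)$ and independent of $t$ outside a fixed compact set, so $t\mapsto P_t^+$
is norm continuous. The scalar curvature and the connection coefficients of these
metrics are bounded. Hence \eqref{eq:square2} gives
\[
        \norm{\psi}_{\HH}\le A\bigl(\norm{P_t^+\psi}_{L^2}+\norm{\psi}_{L^2}\bigr),
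        \qquad\psi\in\HH^{\ev},
\]
for some $A=A(g,\lambda)$. By Proposition~\ref{prop:index}, each $P_t^+$ has
closed range and finite-dimensional kernel, and its index is independent of $t$.
By Step~1, $P_0^+$ is surjective and not injective, so the index is positive.
Thus $\ker P_1^+\ne0$.

\smallskip\noindent
\emph{Step 3: the general case.} The metrics $g_k=\chi_kg+(1-\chi_k)\delta$
satisfy \eqref{eq:K} with the same $K$. Step~2 provides zero modes
$\psi_k\in\HH$ for $g_k$, which we normalize by $\int|\psi_k|^2\,dx=1$. Identity
\eqref{eq:square1} for $g_k$ extends to $\HH$ by density. It contains no
curvature term, and $|T|\le C$. Discarding $\norm{D\psi_k}^2$, we obtain
\[
        \lambda^2\int r^2|\psi_k|^2\,dx\le C\lambda .
\]
So there is a radius $\rho$, independent of $k$, with
$\int_{B_\rho}|\psi_k|^2\,dx\ge\frac12$. On $B_k$ we have $g_k=g$, and hence
$P\psi_k=0$ there. By interior elliptic estimates, a subsequence converges
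smoothly on compact sets to a solution of $P\psi=0$. The limit lies in $L^2$ by
Fatou's lemma, and $\int_{B_\rho}|\psi|^2\,dx\ge\frac12$.
\end{proof}

\section{The energy inequality}\label{sec:energy}

We next complete the square in \eqref{eq:square2}. The vector field used for this
is chosen so that its $g$-divergence contains no derivative of $g$.

\begin{proposition}\label{prop:energy}
If $R_g\ge0$, then for all $\lambda>0$ and $\psi\in C_c^\infty$,
\begin{equation}\label{eq:energy}
        \int|\nabla^\lambda\psi|^2\,dv_g
        \le2\norm{P\psi}^2+C\int|h|\,(\lambda+\lambda^2r^2)\,|\psi|^2\,dv_g .
\end{equation}
\end{proposition}

\begin{proof}
Since $R_g\ge0$ and $N\ge0$, Lemma~\ref{lem:square} gives
\begin{equation}\label{eq:lower}
        \int\bigl(|\nabla\psi|^2+(\lambda^2r^2-n\lambda)|\psi|^2\bigr)\,dv_g
        \le\norm{P\psi}^2+C\lambda\int|h|\,|\psi|^2\,dv_g .
\end{equation}
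Put $J=\sqrt{\det(g_{ij})}$ and $X=\lambda J^{-1}\sum_ix^i\partial_i$, and let
$X^\flat=g(X,\cdot)$. Then $\divE_gX=n\lambda J^{-1}$, so
\begin{equation}\label{eq:X}
\begin{gathered}
        |X|_g^2-\divE_gX\le\lambda^2r^2-n\lambda+C|h|(\lambda+\lambda^2r^2),\\
        |X^\flat-\lambda r\,dr|_g\le C\lambda r|h| .
\end{gathered}
\end{equation}
Expanding the square and integrating $X(|\psi|^2)$ by parts, we find
\begin{align*}
        \int|\nabla\psi+X^\flat\otimes\psi|^2\,dv_g
        &=\int\bigl(|\nabla\psi|^2+(|X|_g^2-\divE_gX)|\psi|^2\bigr)\,dv_g\\
        &\le\norm{P\psi}^2+C\int|h|\,(\lambda+\lambda^2r^2)\,|\psi|^2\,dv_g ,
\end{align*}
by \eqref{eq:lower} and the first line of \eqref{eq:X}. The second line of
\eqref{eq:X} and $|h|\le C$ give
\[
        |\nabla^\lambda\psi|^2
        \le2|\nabla\psi+X^\flat\otimes\psi|^2+C|h|\lambda^2r^2|\psi|^2 ,
\]
and \eqref{eq:energy} follows.
\end{proof}

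\section{A weighted Hardy inequality}\label{sec:hardy}

Define the positive weight
\[
        w_\lambda=
        \begin{cases}
        1,&r<1,\\
        r^{2-2n}+r^{2-n}(\lambda+\lambda^2r^2),&r\ge1 .
        \end{cases}
\]

\begin{lemma}\label{lem:hardy}
For $0<\lambda\le1$ and $\psi\in C_c^\infty$,
\[
        \int w_\lambda|\psi|^2\,dv_g
        \le C\int|\nabla^\lambda\psi|^2\,dv_g+C\int_{B_1}|\psi|^2\,dv_g .
\]
\end{lemma}

\begin{proof}
Let $m(r)=1+r^{2-n}+\frac12\lambda r^2$. Consider the locally Lipschitz vector
field $Y$ given by $Y=r^{-n}m(r)\,x$ for $r\ge1$ and $Y=m(1)\,x$ for $r\le1$. In
this proof $\divE Y$ and $|Y|$ are Euclidean. For $r>1$ we have
$\divE Y=r^{1-n}m'(r)$, and therefore
\begin{gather*}
        2\lambda\,x\cdot Y-\divE Y
        =(n-2)r^{2-2n}+\lambda r^{2-n}(2m-1)\ge w_\lambda,\\
        |Y|^2=r^{2-2n}m^2
        \le r^{2-2n}\bigl(8+\tfrac12\lambda^2r^4\bigr)\le8w_\lambda .
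\end{gather*}
On $B_1$, since $m(1)\le\frac52$, we have
$2\lambda\,x\cdot Y-\divE Y\ge w_\lambda-3n$ and $|Y|^2\le8w_\lambda$. As
$\nabla$ is metric, the identity $\int\divE(|\psi|^2Y)\,dx=0$ can be written as
\[
        \int(2\lambda\,x\cdot Y-\divE Y)|\psi|^2\,dx
        =2\int\ip{\psi}{\nabla^\lambda_Y\psi}\,dx .
\]
Consequently
\[
        \int w_\lambda|\psi|^2\,dx-3n\int_{B_1}|\psi|^2\,dx
        \le C\int w_\lambda^{1/2}|\psi|\,|\nabla^\lambda\psi|\,dx
        \le\frac12\int w_\lambda|\psi|^2\,dx+C\int|\nabla^\lambda\psi|^2\,dx .
\]
Rearranging and using the comparability of $dx$ and $dv_g$ proves the lemma.
\end{proof}

If $g$ is not Ricci flat at the origin, the integral over $B_1$ can be removed.

\begin{proposition}\label{prop:hardy}
Suppose that $\Ric_g(0)\ne0$. There are $\lambda_0>0$ and $C_g<\infty$, depending
only on $g$, such that for $0<\lambda\le\lambda_0$ and $\psi\in C_c^\infty$,
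\begin{equation}\label{eq:hardy}
        \int w_\lambda|\psi|^2\,dv_g\le C_g\int|\nabla^\lambda\psi|^2\,dv_g .
\end{equation}
\end{proposition}

\begin{proof}
There is a constant $A=A(g)$ such that
\begin{equation}\label{eq:poincare}
        \int_{B_1}|\psi|^2\,dv_g\le A\int_{B_1}|\nabla\psi|^2\,dv_g
        \qquad\text{for all }\psi\in H^1(B_1;\Lambda).
\end{equation}
Otherwise there would be spinors of unit norm in $L^2(B_1)$ whose covariant
derivatives tend to zero in $L^2(B_1)$. They are bounded in $H^1(B_1)$, so by
Rellich's theorem a subsequence converges in $L^2(B_1)$ to a non-zero weak
solution of $\nabla\psi=0$. This equation expresses $\partial\psi$ as a smooth
linear function of $\psi$, so the limit is smooth. Then $\Ric_g=0$ on $B_1$ by
Proposition~\ref{prop:spin}(b), contrary to the assumption.

On $B_1$ we have
$|\nabla\psi|^2\le2|\nabla^\lambda\psi|^2+C\lambda^2|\psi|^2$. Choose
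$\lambda_0\le1$ with $AC\lambda_0^2\le\frac12$. For $\lambda\le\lambda_0$,
\eqref{eq:poincare} gives
$\int_{B_1}|\psi|^2\,dv_g\le4A\int_{B_1}|\nabla^\lambda\psi|^2\,dv_g$. Now apply
Lemma~\ref{lem:hardy}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $g$ is continuous and tends to $\delta$ at infinity, it satisfies
\eqref{eq:K} for some $K$. Suppose that $g$ is not Ricci flat. The hypothesis
\eqref{eq:hyp} is invariant under translations, so we may assume
$\Ric_g(0)\ne0$. Set
\[
        \theta(\lambda)=\sup_{\R^n}\frac{|h|\,(\lambda+\lambda^2r^2)}{w_\lambda}.
\]
For any $\rho\ge1$, we treat the regions $r\le\rho$ and $r\ge\rho$ separately and
obtain
\[
        \theta(\lambda)
        \le C\rho^{2n-2}(\lambda+\lambda^2\rho^2)+\sup_{r\ge\rho}r^{n-2}|h| .
\]
Letting first $\lambda\to0$ and then $\rho\to\infty$, we see from \eqref{eq:hyp}
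that $\theta(\lambda)\to0$ as $\lambda\to0$.

By Propositions~\ref{prop:hardy} and~\ref{prop:energy}, for
$\lambda\le\lambda_0$ and $\psi\in C_c^\infty$,
\[
        \int w_\lambda|\psi|^2\,dv_g
        \le2C_g\norm{P\psi}^2+CC_g\,\theta(\lambda)\int w_\lambda|\psi|^2\,dv_g .
\]
Fix $\lambda\le\lambda_0$ with $CC_g\theta(\lambda)\le\frac12$. Then
\begin{equation}\label{eq:coercive}
        \int w_\lambda|\psi|^2\,dv_g\le4C_g\norm{P\psi}^2
        \qquad\text{for all }\psi\in C_c^\infty .
\end{equation}
Let $\psi\ne0$ be the zero mode given by Proposition~\ref{prop:zero}, and apply
\eqref{eq:coercive} to $\chi_k\psi$. By \eqref{eq:cutoff} and Fatou's lemma,
$\int w_\lambda|\psi|^2\,dv_g=0$, a contradiction. Therefore $\Ric_g\equiv0$.

If $n=3$, then $g$ is flat. Being complete and simply connected, $(\R^3,g)$ is
isometric to Euclidean space. This proves Conjecture~\ref{conj:gromov}.

For general $n$, the convergence $g\to\delta$ at infinity gives
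$d_g(0,x)\le(1+o(1))|x|$ and $\operatorname{vol}_g(B_s)=(1+o(1))|B_s|$. Hence the
$g$-ball of radius $s$ about the origin has volume at least $(1-o(1))|B_s|$ as
$s\to\infty$. A complete manifold with $\Ric\ge0$ and this volume growth is
Euclidean, by the equality case of the Bishop--Gromov theorem
\cite[Chapter~7]{Petersen}.
\end{proof}

\appendix

\section{Classical inputs}\label{app:inputs}

The formulas \eqref{eq:dirac} describe the canonical connection and the Dirac
operator on the spinor bundle associated with the Clifford module $\Lambda$,
trivialized by the frame $(e_i)$; see \cite[Sections~II.3--II.5]{LM}. The first
proposition is local and holds for every smooth metric.

\begin{proposition}[{\cite[Theorem~II.8.8]{LM}, \cite[Chapter~3]{Friedrich}}]
\label{prop:spin}
\leavevmode
\begin{enumerate}
\item[(a)] The operator $D$ is elliptic and formally self-adjoint for $dv_g$, and
$D^2=\nabla^*\nabla+\frac14R_g$.
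\item[(b)] If a connected open set carries a non-zero spinor with $\nabla\psi=0$,
then $\Ric_g=0$ on that set.
\end{enumerate}
\end{proposition}

Part (b) follows from the identity
$\sum_jc_jR^\nabla(V,e_j)\psi=-\frac12\sum_j\Ric_g(V,e_j)c_j\psi$ for the
curvature $R^\nabla$ of $\nabla$, because a parallel spinor has constant length.

\begin{proposition}[{\cite[Section~19.1]{Hormander}}]\label{prop:index}
Let $E,F,G$ be Hilbert spaces, with $E$ compactly embedded in $G$. Let
$L_t\colon E\to F$, $0\le t\le1$, be a norm continuous family of bounded
operators satisfying $\norm{\psi}_E\le A(\norm{L_t\psi}_F+\norm{\psi}_G)$ for
some constant $A$. Then each $L_t$ has finite-dimensional kernel and closed
range, and the index
\[
        \dim\ker L_t-\dim\operatorname{coker}L_t\in\mathbb Z\cup\{-\infty\}
\]
does not depend on $t$.
\end{proposition}

\end{document}
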